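# A short proof of the $N^{-1/3}$ rate in the Tracy–Widom law for sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnelli and Xu proved that the largest eigenvalue of a real or complex sample covariance matrix converges to the Tracy–Widom law at rate $N^{-1/3+\omega}$. We give a short proof of their theorem in full generality. As they do, we take as known the local Marchenko–Pastur law with rigidity, and the Gaussian case. Their iterated cumulant expansions are replaced by two nested Lindeberg swaps, one Duhamel series, and a contraction inequality for the Kolmogorov distance.

## 1. Introduction

Let $\mathbb F=\mathbb R$ and $\beta=1$, or $\mathbb F=\mathbb C$ and $\beta=2$. Let $M=M(N)$ satisfy $M/N\to\gamma\in(0,\infty)$. Let $X\in\mathbb F^{M\times N}$ have independent entries $X_\nu$, where $\nu$ runs over the $MN$ positions. Assume that, for constants $C_p$,

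$$
\mathbb E X_\nu=0,\qquad \mathbb E|X_\nu|^2=\frac1N,\qquad \mathbb E|\sqrt N X_\nu|^p\le C_p\quad(p\ge3),\qquad \mathbb E X_\nu^2=0\ \text{ if }\beta=2. \tag{1}
$$

The largest eigenvalue of $X^*X$ is $\|X\|^2$, where $\|\cdot\|$ is the operator norm. Let $F_\beta$ be the Tracy–Widom distribution function, and put

$$
\mu=\mu_{M,N}=(\sqrt M+\sqrt N)^2,\qquad \sigma=\sigma_{M,N}=(\sqrt M+\sqrt N)\big(M^{-1/2}+N^{-1/2}\big)^{1/3}.
$$

**Theorem** (Schnelli–Xu [15]). *For every fixed $r_0\in\mathbb R$ and $\omega>0$, and all sufficiently large $N$,*

$$
\sup_{r\ge r_0}\Big|\,\mathbb P\Big(\frac{N\|X\|^2-\mu}{\sigma}<r\Big)-F_\beta(r)\Big|\le N^{-1/3+\omega}.
$$

### Previous results

For Gaussian entries, El Karoui [8] ($\beta=2$) and Ma [12] ($\beta=1$) obtained the rate $N^{-2/3}$ with slightly adjusted centering and scaling. The first rate for general entries was $N^{-2/9+\omega}$, due to Wang [18], who adapted Bourgade's method [3] for Wigner matrices.

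The proof of the theorem in [15] refines the Green function comparison method of Erdős, Yau and Yin [9]. It differentiates along a matrix flow and expands the third and fourth cumulant terms, to arbitrarily high order, into products of resolvent entries. It then bounds the surviving products by a further recursive comparison and by estimates on the Wishart correlation kernel. Related expansions treat Wigner, generalized Wigner and sparse matrices [13, 14, 4]. I know of no earlier proof of the theorem that avoids them.

### What is new

The statement is that of [15]. The contribution of this paper is the proof, which has three steps.

1. **Symmetry replaces a matching third moment** (Section 3). A function of the singular values is even in each row, so its third derivative in one entry is odd in that entry's row. Making this single row Gaussian takes only $N$ swaps and kills the expectation. This gains exactly the factor $N^{-1/2}$ that Lindeberg's method lacks.

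2. **A soft maximum has small derivatives** (Section 4). We approximate $\|X\|$ by $T^{-1}\log\operatorname{Tr}e^{TH}$, where $H$ is the Hermitian dilation of $X$ and $T$ is slightly smaller than $N$. One Duhamel series bounds all the derivatives we need, using only diagonal resolvent entries.

3. **The error bounds itself** (Section 5). The comparison error is a small multiple of the probability that the norm lies in a window of width about $1/T$. Up to constants and logarithms, that probability is at most $N^{2/3}/T$ plus the Kolmogorov distance being estimated.

The proof uses no matrix flow, no cumulant expansion, no classification of resolvent monomials and no separate kernel estimates.

Several ingredients have antecedents.

- The gain from even test functions is known in Stein's method; see Gaunt, Pickett and Reinert [11] and Gaunt [10]. A parity effect also underlies the "unmatched indices" of [15].
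- Chatterjee [5] combined soft maxima with Lindeberg's method, and Tropp [17] uses the trace exponential to compare extreme eigenvalues.
- Bounding a window probability by the unknown Kolmogorov distance is the idea of inductive Berry–Esseen proofs such as Bolthausen's [2]. For related arguments about maxima of random vectors, see [7, 6].

**Conventions.** Throughout, $N$ is sufficiently large. Constants $C$ and thresholds for $N$ may depend on the sequence $M(N)$, on the $C_p$, and on parameters declared fixed. They do not otherwise depend on the law of $X$. We write $W$ for a Gaussian matrix satisfying (1) and independent of $X$, and we set $s_+=1+\sqrt{M/N}$. Thus $\mu=Ns_+^2$ and $\sigma\asymp N^{1/3}$.

## 2. The two quoted results

Both results predate [15] and are also inputs there.

**(A) Local law and rigidity** [1, Theorems 2.4 and 2.10, Remarks 2.6 and 2.11]. *Assume (1). Let $Q$ be $X^*X$ or $XX^*$, and let $m$ be the Stieltjes transform of the corresponding Marchenko–Pastur law, whose upper edge is $s_+^2$. Fix $\tau,D>0$ and $R>1$. With probability at least $1-N^{-D}$,*

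$$
\big|\|X\|^2-s_+^2\big|\le N^{-2/3+\tau},\qquad \max_a\big|(Q-z)^{-1}_{aa}-m(z)\big|\le \frac{N^{\tau}}{\sqrt{Ny}},
$$

*simultaneously for all $z=E+iy$ with $1\le E\le R$ and $N^{-1+\tau}\le y\le R$.*

This is a weakened form of the cited statements, rescaled to our normalization. They cover real and complex entries and every $\gamma$, including $\gamma=1$. On the same region, the explicit formula for $m$ gives

$$
\operatorname{Im}m(z)\le C|z-s_+^2|^{1/2}. \tag{2}
$$

**(B) The Gaussian case** [12, Theorem 1], [8, Theorem 2]. *Let $\Lambda_{M',N'}$ be the squared norm of an $M'\times N'$ matrix of independent standard Gaussians in $\mathbb F$. Suppose that $M'/N'\to\gamma$, that $M'\ne N'$, and that $\min(M',N')$ is even. There are explicit constants $\tilde\mu=\mu_{M',N'}+O(1)$ and $\tilde\sigma=\sigma_{M',N'}(1+O(1/N'))$ such that, for each fixed $r_1$,*

$$
\sup_{r\ge r_1}\big|\mathbb P(\Lambda_{M',N'}\le\tilde\mu+\tilde\sigma r)-F_\beta(r)\big|\le C\,(N')^{-2/3}.
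$$

The conditions that $M'\ne N'$ and that the minimum is even come from [12]. We also use that the Tracy–Widom densities [16] are continuous and decay rapidly in both tails, so that

$$
\sup_r\,(1+|r|)F_\beta'(r)<\infty. \tag{3}
$$

We first restate (B) in terms of $\|W\|$ and remove the two conditions on the dimensions. For $x\ge0$ and integers $k\ge1$, put

$$
r(x)=\frac{Nx^2-\mu}{\sigma},\qquad \Phi(x)=F_\beta(r(x)),\qquad x_k=s_+-kN^{-2/3}.
$$

**Lemma 1.** *We have $0\le\Phi'\le CN^{2/3}$. For each fixed $k$,*

$$
\sup_{x\ge x_k}\big|\mathbb P(\|W\|\le x)-\Phi(x)\big|\le CN^{-1/3}.
$$

*Proof.* We have $\Phi'(x)=2Nx\sigma^{-1}F_\beta'(r(x))$ and $x\le C(1+|r(x)|)$. So the first claim follows from (3).

Choose pairs $(M_-,N_-)$ and $(M_+,N_+)$, each consisting of two distinct even integers, with

$$
M-3\le M_-\le M\le M_+\le M+3,\qquad N-3\le N_-\le N\le N_+\le N+3 .
$$

Passing to a submatrix cannot increase the norm, so

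$$
\mathbb P(\Lambda_{M_+,N_+}\le Nx^2)\le\mathbb P(\|W\|\le x)\le\mathbb P(\Lambda_{M_-,N_-}\le Nx^2).
$$

For either pair, write $Nx^2=\tilde\mu+\tilde\sigma\tilde r$. Then $\tilde r=r(x)+O\big(N^{-1/3}(1+|r(x)|)\big)$, so $F_\beta(\tilde r)=\Phi(x)+O(N^{-1/3})$ by (3). For $x\ge x_k$, both $r(x)$ and $\tilde r$ are bounded below by a constant. Now apply (B) to the two outer probabilities. ∎

## 3. Lindeberg's method for functions that are even in each row

A *hybrid* is a matrix $Y$ with $Y_\nu=X_\nu$ on some deterministic set of positions and $Y_\nu=W_\nu$ elsewhere. Both $X$ and $W$ are hybrids. All hybrids satisfy (1) with common constants. A *swap at $\nu$* replaces $X_\nu$ by $W_\nu$.

We regard $\mathbb F^{M\times N}$ as a real vector space, with $\beta$ coordinates for each entry. For a smooth function $f$, let $\mathcal Df(A)$ be the largest absolute value at $A$ of a partial derivative of $f$ of order between $1$ and $6$. Let $A^{\nu,\theta}$ be $A$ with the entry $A_\nu$ replaced by $\theta A_\nu$. Define

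$$
B(f)=\max_{Y,\nu}\ \mathbb E\Big[(1+\sqrt N|Y_\nu|)^4\sup_{0\le\theta\le1}\mathcal Df(Y^{\nu,\theta})\Big]. \tag{4}
$$

Here and below, a maximum over $Y$ runs over all hybrids.

**Lemma 2.** *Let $f:\mathbb F^{M\times N}\to\mathbb R$ be smooth, with $f$ and $\mathcal Df$ bounded. Suppose that $f$ is unchanged when any one row is multiplied by $-1$. Then, for every hybrid $Y$,*

$$
|\mathbb Ef(Y)-\mathbb Ef(W)|\le C\,B(f).
$$

*Proof.* Write $B=B(f)$, and let $\alpha$ denote a multi-index for the $\beta$ real coordinates of one entry. For every hybrid $Y$ and position $\nu$, the entry $Y_\nu$ is independent of $Y^{\nu,0}$. Taylor's formula in that entry therefore gives

$$
\mathbb Eg(Y)=\sum_{|\alpha|<j}\frac{\mathbb E Y_\nu^\alpha}{\alpha!}\,\mathbb E\,\partial_\nu^\alpha g(Y^{\nu,0})+O(N^{-j/2}B). \tag{5}
$$

This holds for $g=f$ with $j=4$, and for any third-order partial derivative $g$ of $f$ with $1\le j\le3$.

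By (1), the real coordinates of $X_\nu$ and of $W_\nu$ have the same moments up to order two. Hence the terms of (5) with $|\alpha|\le2$ are unchanged by a swap at $\nu$.

*Step 1: swap one row.* Fix $\nu$, and let $g=\partial_\nu^\alpha f$ with $|\alpha|=3$. Then $g$ changes sign when the row containing $\nu$ is multiplied by $-1$. So $\mathbb Eg(\widetilde Y)=0$ for every hybrid $\widetilde Y$ in which this row is entirely Gaussian.

Any hybrid $Y$ can be turned into such a $\widetilde Y$ by at most $N$ swaps. By (5) with $j=3$, applied at the position being swapped, each swap changes $\mathbb Eg$ by $O(N^{-3/2}B)$. Thus $\mathbb Eg(Y)=O(N^{-1/2}B)$. Now (5) with $j=1$ gives

$$
\mathbb E\,\partial_\nu^\alpha f(Y^{\nu,0})=O(N^{-1/2}B)\qquad(|\alpha|=3). \tag{6}
$$

*Step 2: swap the whole matrix.* Use (5) with $g=f$ and $j=4$. For $|\alpha|=3$ we have $|\mathbb EY_\nu^\alpha|\le CN^{-3/2}$, so by (6) the cubic terms are $O(N^{-2}B)$. Hence each swap changes $\mathbb Ef$ by $O(N^{-2}B)$. At most $MN\le CN^2$ swaps turn $Y$ into $W$. ∎

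## 4. The soft maximum

Fix $0<\varepsilon\le1/10$ and set $T=N^{1-3\varepsilon}$. For $A\in\mathbb F^{M\times N}$, define

$$
H_A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad L(A)=\log\operatorname{Tr}e^{TH_A}.
$$

The function $L$ is smooth and depends only on the singular values of $A$. The spectrum of $H_A$ lies in $[-\|A\|,\|A\|]$ and contains $\|A\|$. Therefore

$$
T\|A\|\le L(A)\le T\|A\|+\log(M+N). \tag{7}
$$

Call $A$ *regular* if

$$
h_A(t):=\max_a\big(e^{t(H_A-\|A\|)}\big)_{aa}\le K(1+t)^{-1-\varepsilon}\qquad\text{for }0\le t\le T, \tag{8}
$$

where $K$ is the constant in the next lemma. What matters is that the right side of (8) is integrable. Note that $h_A\le1$ for every $A$.

**Lemma 3.** *There is a constant $K$ such that, for each fixed $D$, every hybrid is regular with probability at least $1-N^{-D}$.*

*Proof.* Let $Y$ be a hybrid and $s=\|Y\|$. Work on the event where (A) holds for both $Y^*Y$ and $YY^*$, with $\tau=\varepsilon/2$ and $R$ a large constant. On this event $|s^2-s_+^2|\le N^{-1/2}$, and hence $1\le s\le C$.

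For $t\le1$, (8) holds as soon as $K\ge4$. Let $1\le t\le T$, and set $y=2s/t$ and $z=s^2+iy$. Then $N^{-1+3\varepsilon}\le y\le C$. For $u\in[-s,s]$ we have $t(s-u)\ge(s^2-u^2)/y\ge0$. Since $e^{-v}\le(1+v^2)^{-1}$ for $v\ge0$, it follows that

$$
e^{t(u-s)}\le\frac{y^2}{(s^2-u^2)^2+y^2}=y\operatorname{Im}\frac1{u^2-z}.
$$

Apply this inequality to $H_Y$ by the spectral theorem, and note that $H_Y^2=\operatorname{diag}(YY^*,Y^*Y)$. Because (A) holds simultaneously in $z$, we may use it at our random $z$. Together with (2), it gives

$$
h_Y(t)\le y\max_a\operatorname{Im}(H_Y^2-z)^{-1}_{aa}\le\frac Ct\big(N^{-1/4}+t^{-1/2}+N^{-\varepsilon}\big)\le Ct^{-1-\varepsilon}.
$$

The last step uses $1\le t\le N$. ∎

The next lemma is deterministic. For any matrix $V$, write $|V|_1=\sum_{a,b}|V_{ab}|$. Put $\rho=\varepsilon/(2K)$.

**Lemma 4.**

*(a) If $A$ is regular and $|A'-A|_1\le\rho/4$, then*

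$$
|L(A')-L(A)|+\mathcal DL(A')\le CT^{-\varepsilon}.
$$

*(b) At every $A$, the partial derivatives of $L$ of order $j$, for $1\le j\le6$, are bounded by $CT^j$.*

*Proof.* Let $P_t=e^{t(H_A-\|A\|)}$. Since $P_t$ is positive definite, all its entries are bounded in absolute value by $h_A(t)$. Also $\operatorname{Tr}P_T\ge1$.

For an arbitrary complex square matrix $V$ of size $M+N$, consider the entire function

$$
q(V)=\frac{\operatorname{Tr}e^{T(H_A+V)}}{\operatorname{Tr}e^{TH_A}}.
$$

Let $\Sigma_n=\{t\in[0,T]^n:t_1+\dots+t_n=T\}$, with the measure $dt_1\cdots dt_{n-1}$ (a unit mass if $n=1$). This measure is permutation invariant and has total mass $T^{n-1}/(n-1)!$. Duhamel's series reads

$$
e^{T(H_A-\|A\|+uV)}=\sum_{n\ge1}u^{n-1}\int_{\Sigma_n}P_{t_1}VP_{t_2}\cdots VP_{t_n}.
$$

Multiply by $TV$ and take the trace. The left side becomes $\frac{d}{du}\operatorname{Tr}e^{T(H_A-\|A\|+uV)}$. Integrating over $u\in[0,1]$ gives

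$$
(q(V)-1)\operatorname{Tr}P_T=\sum_{n\ge1}\frac Tn\int_{\Sigma_n}\operatorname{Tr}(VP_{t_1}\cdots VP_{t_n}).
$$

Expanding each trace in matrix entries, we obtain

$$
|q(V)-1|\le\sum_{n\ge1}\frac Tn\,|V|_1^n\int_{\Sigma_n}h_A(t_1)\cdots h_A(t_n). \tag{9}
$$

(a) At every point of $\Sigma_n$, one of the $n$ variables is at least $T/n$. By (8), its factor is at most $K(n/T)^{1+\varepsilon}$. Integrate out the other $n-1$ variables using $\int_0^Th_A\le K/\varepsilon$. This bounds the integral in (9) by

$$
nK(n/T)^{1+\varepsilon}(K/\varepsilon)^{n-1}.
$$

So, for $|V|_1\le\rho$,

$$
|q(V)-1|\le T^{-\varepsilon}\sum_{n\ge1}n^2\,2^{-n}=6T^{-\varepsilon}\le\tfrac12 .
$$

The principal logarithm $\log q$ is therefore holomorphic on this ball and bounded there by $12T^{-\varepsilon}$.

We have $L(A')-L(A)=\log q(H_{A'-A})$ and $|H_{A'-A}|_1\le\rho/2$. This proves the bound on $|L(A')-L(A)|$.

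The map $A\mapsto H_A$ is real linear. Hence a partial derivative of $L$ at $A'$ of order $j\le6$ equals

$$
\partial_{u_1}\cdots\partial_{u_j}\log q\big(H_{A'-A}+u_1V_1+\dots+u_jV_j\big)\Big|_{u=0}
$$

for suitable matrices $V_i$ with $|V_i|_1=2$. For complex $u_i$ with $|u_i|\le\rho/24$, the argument of $q$ stays in the ball. Cauchy's estimate bounds the derivative by $12T^{-\varepsilon}(24/\rho)^j$.

(b) Using only $h_A\le1$ in (9), we get $|q(V)-1|\le e^{T|V|_1}-1\le\frac12$ for $|V|_1\le1/(3T)$. The same Cauchy estimate, with $A'=A$ and with $1/(3T)$ in place of $\rho$, gives the bound $(72T)^j$. ∎

## 5. Proof of the theorem

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define

$$
f_x(A)=\chi\big(L(A)-Tx\big),\qquad \ell=\frac{2+\log(M+N)}{T},\qquad \delta=N^{2/3}\ell .
$$

Then $\delta\asymp N^{-1/3+3\varepsilon}\log N$, so $\delta\ge N^{-1/3}$ and $\delta\to0$. By (7),

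$$
\mathbf 1\{\|A\|\le x-\ell\}\le f_x(A)\le\mathbf 1\{\|A\|\le x+\ell\}. \tag{10}
$$

**Step 1: the comparison error is carried by a short window.** We claim that, for all $x\in\mathbb R$,

$$
\max_Y|\mathbb Ef_x(Y)-\mathbb Ef_x(W)|\le CN^{-\varepsilon/2}\max_Y\mathbb P\big(x-\ell<\|Y\|\le x+\ell\big)+\frac CN. \tag{11}
$$

The function $f_x$ depends only on the singular values, so it is even in each row. By Lemma 4(b) and the chain rule, $\mathcal Df_x\le CT^6$ everywhere. By Lemma 2, it therefore suffices to bound $B(f_x)$ by the right side of (11).

Fix a hybrid $Y$ and a position $\nu$. Let $\Omega$ be the event that $Y$ is regular and $\sqrt N|Y_\nu|\le N^{\varepsilon/20}$. By Lemma 3, (1) and Markov's inequality, $\mathbb P(\Omega^c)\le N^{-14}$. By Cauchy–Schwarz, $\Omega^c$ contributes at most $CT^6N^{-7}\le C/N$ to the expectation in (4).

On $\Omega$, Lemma 4(a) applies with $A=Y$ and $A'=Y^{\nu,\theta}$ for every $\theta\in[0,1]$. With the chain rule, it gives

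$$
\mathcal Df_x(Y^{\nu,\theta})\le CT^{-\varepsilon},\qquad |L(Y^{\nu,\theta})-L(Y)|\le1 .
$$

Moreover, $\mathcal Df_x(Y^{\nu,\theta})=0$ unless $0\le L(Y^{\nu,\theta})-Tx\le1$. In that case $-1\le L(Y)-Tx\le2$, and (7) forces $x-\ell<\|Y\|\le x+\ell$.

So $\Omega$ contributes at most

$$
CN^{\varepsilon/5}\,T^{-\varepsilon}\,\mathbb P\big(x-\ell<\|Y\|\le x+\ell\big).
$$

Since $T\ge N^{7/10}$, we have $N^{\varepsilon/5}T^{-\varepsilon}\le N^{-\varepsilon/2}$. This proves (11).

**Step 2: contraction.** For a fixed integer $k\ge1$, let

$$
\Delta_k=\max_Y\ \sup_{x\ge x_k}\big|\mathbb P(\|Y\|\le x)-\Phi(x)\big|\le1 .
$$

Constants may now depend on $k$. Suppose that $x\ge x_k-\ell$. Since $\delta\to0$, we have $x-\ell\ge x_{k+1}$. The bound $\Phi'\le CN^{2/3}$ then gives, for every hybrid $Y$,

$$
\mathbb P\big(x-\ell<\|Y\|\le x+\ell\big)\le C\delta+2\Delta_{k+1}.
$$

Also, (10) and Lemma 1 give $|\mathbb Ef_x(W)-\Phi(x)|\le C\delta$. Combining these two bounds with (11), we obtain

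$$
|\mathbb Ef_x(Y)-\Phi(x)|\le C\delta+CN^{-\varepsilon/2}\Delta_{k+1}\qquad(x\ge x_k-\ell). \tag{12}
$$

Now let $x\ge x_k$. By (10),

$$
\mathbb Ef_{x-\ell}(Y)\le\mathbb P(\|Y\|\le x)\le\mathbb Ef_{x+\ell}(Y).
$$

Apply (12) at $x\pm\ell$ and use $|\Phi(x\pm\ell)-\Phi(x)|\le C\delta$. This yields

$$
\Delta_k\le C\delta+CN^{-\varepsilon/2}\Delta_{k+1}. \tag{13}
$$

Iterate (13) $J=\lceil1/\varepsilon\rceil$ times. Since $J$ does not depend on $N$ and $\Delta_{k+J}\le1$, we conclude that

$$
\Delta_k\le C\delta+CN^{-1/2}\le CN^{-1/3+3\varepsilon}\log N. \tag{14}
$$

**Step 3: conclusion.** Choose $\varepsilon=\min(1/10,\omega/4)$. Since $r(x_k)\le-kN^{1/3}/\sigma$ and $\sigma\asymp N^{1/3}$, we can fix $k$ so that $r(x_k)\le r_0-1$ for all large $N$. Taking $Y=X$ in (14) gives

$$
\sup_{r\ge r_0-1}\Big|\,\mathbb P\Big(\frac{N\|X\|^2-\mu}{\sigma}\le r\Big)-F_\beta(r)\Big|\le N^{-1/3+\omega}.
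$$

Because $F_\beta$ is continuous, taking left limits in $r$ gives the same bound for the event with strict inequality, for all $r\ge r_0$. This proves the theorem for real and complex entries and for every $\gamma\in(0,\infty)$. ∎
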